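\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[F-effectivity of fixed curves and M\"obius families]{F-effectivity of fixed curves\\ and of families of M\"obius transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of permutations of the marked points acts on the moduli space of stable $n$-pointed rational curves. Moon and Swinarski proposed the one-dimensional fixed loci as test cases for the F-conjecture. We show that the class of every such locus is an effective sum of F-curves, for every group and every $n$. We deduce this from a result on curves along which the marked points move by M\"obius transformations. It applies, for instance, to any finite set of real M\"obius transformations. The same method gives a criterion for maps of higher degree.
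\end{abstract}

\maketitle

The one-dimensional boundary strata of $\BM_{0,n}$ are called {\it F-curves}, and a curve is {\it F-effective} if its numerical class is a non-negative combination of classes of F-curves. The F-conjecture predicts that all curves are F-effective (\cite{KM}, \cite{GKM}). It holds for $n\leq 8$ (\cite{KM}, \cite{FM}). Alexeev has recently disproved it, with $17$ marked points in characteristic $7$ (\cite{Ale2}) and with an enormous number of marked points in characteristic $0$ (\cite{Ale1}). The problem is now to decide which curves are F-effective. In this paper, we do so for curves with many symmetries and for a large class of curves of low degree.

The natural candidates for small counterexamples are special curves, which cannot simply be moved into the boundary. Castravet and Tevelev constructed rigid curves, and decomposed their examples by reduction to positive characteristic (\cite{CT}). Moon and Swinarski introduced the curves fixed by a subgroup of $S_n$, computed their classes, and gave a strategy for decomposing them by toric degenerations (\cite{MS}). To our knowledge, the F-effectivity of fixed curves in general has remained open. We prove it here.

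\begin{thm}
\label{fixed}
Let $G$ be a subgroup of $S_n$. Every one-dimensional component of the fixed locus of $G$ in $\BM_{0,n}$ is F-effective. More generally, so is the closure of every one-dimensional component of the fixed locus of $G$ in an open stratum.
\end{thm}

Along a fixed curve meeting $\MM_{0,n}$, each marked point is either constant or a M\"obius transformation of the parameter. In general, $n$ distinct maps $x_1,\dots,x_n$ from a smooth connected projective curve $B$ to $\PP^1$ define a morphism
\[
f\colon B\rightarrow \BM_{0,n}, \qquad t\mapsto [\PP^1,x_1(t),\dots,x_n(t)] \quad \mbox{for general $t$}.
\]
The class $f_*[B]$ is known to be F-effective when the maps are polynomials of degree at most one, together with the constant $\infty$ (see \cite[Remark 3.12]{Ale1}). We extend this as follows.

\begin{thm}
\label{mobius}
Let $x_1,\dots,x_n\colon \PP^1\rightarrow\PP^1$ be distinct maps of degree at most one. Assume the following condition.
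\begin{itemize}
\item[$(*)$] If three of the non-constant maps lie in a coset $x_b\Gamma$ of a finite cyclic group $\Gamma\subset \PGL_2(\CC)$, then the two fixed points of $\Gamma$ can be labelled $t,t'$ so that every non-constant $x_c$ with $x_c(t)=x_b(t)$ also satisfies $x_c(t')=x_b(t')$.
\end{itemize}
Then $f_*[\PP^1]$ is F-effective.

Condition $(*)$ holds whenever the non-constant maps all lie in one of the following groups: $\PGL_2(\RR)$, $\mathrm{PU}(2)$, the stabilizer of a point, the stabilizer of a pair of points, or a group with no element of finite order at least $3$.
\end{thm}

The constants in Theorem \ref{mobius} are arbitrary, and the maps need not be in general position. In particular, a counterexample given by real rational functions must involve a function of degree at least two.

For maps of higher degree, we give a condition on the way the graphs meet. Blow up points of $B\times \PP^1$ lying on at least two graphs, including infinitely near points, until the graphs are disjoint. To each center attach the set of labels of the graphs passing through it. We call these sets the {\it collisions}, and we regard collisions with different centers as different. A collision is {\it multiple} if it has at least three elements. Two maps of degree $e$ belong to exactly $2e$ common collisions.

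\begin{thm}
\label{higher}
Let $x_1,\dots,x_n\colon B\rightarrow\PP^1$ be distinct maps of degree at least $e\geq 1$. Suppose that any two multiple collisions share at most two labels, and that any two labels belong to at most $e+1$ common multiple collisions. Then $f_*[B]$ is F-effective.
\end{thm}

The proofs use no degeneration. Each collision contributes a negative term to the degree of an F-nef divisor. We share this term among the colliding points by putting them in a random order, as in the definition of the Shapley value (\cite{Sha}). The orders are chosen so that the total share of each point is bounded by the F-inequalities.

\vskip4pt

\noindent {\bf Structure of the paper.} In \S \ref{divisors} we express the degree of a divisor in terms of collisions. In \S \ref{packing} we introduce the random orders and prove Theorem \ref{higher}. Theorem \ref{mobius} is proved in \S \ref{secmobius}. In \S \ref{secfixed} we deduce Theorem \ref{fixed}, and we write down an explicit decomposition for the dihedral and polyhedral groups.

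\vskip4pt

\noindent {\bf Notation.} We work over $\CC$, with $n\geq 4$, and classes have real coefficients. Let $V=\{1,\dots,n\}$. For $I\subset V$ with $2\leq |I|\leq n-2$, we write $\delta_I=\delta_{V\setminus I}$ for the corresponding boundary class, and $\psi_b$ is the cotangent class at the point $b$. For disjoint $X,Y,Z\subseteq V$, let $F(X,Y,Z)$ be the class of the F-curve whose four parts are $X$, $Y$, $Z$, and the complement of their union. We set $F(X,Y,Z)=0$ if one of the four parts is empty. A divisor class is {\it F-nef} if it is non-negative on all F-curves. The cone spanned by the F-curves is polyhedral, hence a curve class is F-effective if and only if it is non-negative on all F-nef classes.

\vskip4pt

For a finite set $K$ and $u\in[0,1]$, a {\it $u$-random subset} of $K$ contains each element independently with probability $u$. Expectation is denoted by $\EE$.

\section{On degrees of divisors}
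\label{divisors}

We start with the description of divisor classes by set functions (see \cite[\S 2]{FM} and \cite[\S 2]{Ale2}). Let $h$ be a real function on the subsets of $V$ with $h(\emptyset)=0$ and $h(I)=h(V\setminus I)$, and put
\[
D_h:=\sum h(I)\,\delta_I-\sum_{b\in V}h(\{b\})\,\psi_b,
\]
where each boundary divisor occurs once in the first sum. Every divisor class has this form (\cite{Kee}). By \cite[Lemma 2.1]{Ale2}, one has
\begin{equation}
\label{Fh}
D_h\cdot F(X,Y,Z)=h(X\cup Y)+h(X\cup Z)+h(Y\cup Z)-h(X)-h(Y)-h(Z)-h(X\cup Y\cup Z).
\end{equation}
Both sides vanish when one of the four parts is empty.

For $b\neq c$, let $k_{bc}(I)$ be $1$ if $I$ contains exactly one of $b,c$, and $0$ otherwise. The relation $\psi_b+\psi_c=\sum_{b\in I,\, c\notin I}\delta_I$ says that $D_{k_{bc}}=0$. The quantity $k_{bc}(\{i\})+k_{bc}(\{j\})-k_{bc}(\{i,j\})$ equals $2$ for $\{i,j\}=\{b,c\}$ and vanishes for all other pairs. Hence any class $D$ can be written as $D_h$ with
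\[
h(\{b,c\})=h(\{b\})+h(\{c\}) \qquad \mbox{for all $b\neq c$.}
\]
We fix such an $h$ and define
\begin{align*}
m(I)&:=\sum_{b\in I}h(\{b\})-h(I) && \mbox{for $I\subseteq V$,}\\
\rho_b(K)&:=m(K\cup\{b\})-m(K) && \mbox{for $K\subseteq V\setminus\{b\}$,}\\
a_b&:=\rho_b(V\setminus\{b\})=2h(\{b\}).
\end{align*}
Note that $m(I)=0$ for $|I|\leq 2$. From (\ref{Fh}), for disjoint $Y,Z\subseteq V\setminus\{b\}$ we have
\begin{equation}
\label{Frho}
D\cdot F(\{b\},Y,Z)=\rho_b(Y\cup Z)-\rho_b(Y)-\rho_b(Z).
\end{equation}

\begin{lem}
\label{super}
Suppose that $D$ is F-nef. Then $\rho_b\geq 0$, and $\sum_i\rho_b(P_i)\leq a_b$ for any pairwise disjoint subsets $P_i$ of $V\setminus\{b\}$.
\end{lem}

\begin{proof}
By (\ref{Frho}), the function $\rho_b$ is superadditive on disjoint sets. It vanishes on the empty set and on singletons, hence it is non-negative. The inequality follows by applying superadditivity to the sets $P_i$ and the complement of their union in $V\setminus\{b\}$.
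\end{proof}

The next formula is a variant of \cite[Proposition 2.2]{Ale2}.

\begin{lem}
\label{degree}
Let $x_1,\dots,x_n\colon B\rightarrow \PP^1$ be distinct maps of degrees $d_1,\dots,d_n\geq 0$. For every divisor class $D$, one has
\[
D\cdot f_*[B]=\sum_{b\in V}d_b\,a_b-\sum_J m(J),
\]
where $J$ runs over the collisions.
\end{lem}

\begin{proof}
The graph of $x_b$ has self-intersection $2d_b$, and the graphs of $x_b$ and $x_c$ have intersection number $d_b+d_c$. Since the graphs are smooth, $b$ and $c$ belong to exactly $d_b+d_c$ common collisions. Let $r_b$ be the number of collisions containing $b$. We claim that
\begin{equation}
\label{degh}
D_h\cdot f_*[B]=\sum_J h(J)+\sum_{b\in V}(2d_b-r_b)\,h(\{b\})
\end{equation}
for every $h$, normalized or not. By the definitions of $m$ and $a_b$, this implies the statement.

For $h=k_{bc}$, the right-hand side is
\[
\big(r_b+r_c-2(d_b+d_c)\big)+(2d_b-r_b)+(2d_c-r_c)=0,
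\]
as required. After subtracting a combination of the functions $k_{bc}$, we can thus assume that $h$ vanishes on singletons.

Each center of a blow-up lies on a section, hence is a smooth point of its fiber. It follows that the blown-up surface is a family of nodal rational curves with smooth total space and $n$ disjoint sections. The nodes of the fibers correspond to the collisions, and the node of $J$ separates the labels in $J$ from the others. After stabilization, a chain of $l$ nodes inducing the same stable partition becomes one node with local equation $xy=t^l$. Therefore $\delta_I\cdot f_*[B]$ is the number of collisions equal to $I$ or to $V\setminus I$. Since $h(J)=0$ for $|J|\geq n-1$, this proves (\ref{degh}).
\end{proof}

\section{A packing argument}
\label{packing}

Suppose that each collision $J$ is given a random linear order, with an arbitrary distribution. For $b\in J$, let $J_{<b}$ be the random set of predecessors of $b$.

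\begin{prop}
\label{criterion}
Suppose that for every F-nef class $D$ and every $b\in V$ one has
\begin{equation}
\label{local}
\sum_{J\ni b}\EE\,\rho_b(J_{<b})\leq d_b\,a_b.
\end{equation}
Then $f_*[B]$ is F-effective.
\end{prop}

\begin{proof}
For any order on $J$, the sum $\sum_{b\in J}\rho_b(J_{<b})$ telescopes to $m(J)$. Taking expectations in Lemma \ref{degree}, we obtain
\begin{equation}
\label{shares}
D\cdot f_*[B]=\sum_{b\in V}\Big(d_b\,a_b-\sum_{J\ni b}\EE\,\rho_b(J_{<b})\Big).
\end{equation}
Hence $f_*[B]$ is non-negative on all F-nef classes.
\end{proof}

The left-hand side of (\ref{local}) depends only on the distribution of each single set $J_{<b}$. We are therefore free to realize these sets on a common probability space in any way we like, and to do so differently for different $b$. In view of Lemma \ref{super}, we try to make them disjoint.

We will use the following description of a uniformly random order on a finite set $T$. Attach independent uniform variables in $[0,1]$ to the elements of $T$, and sort them. This shows that the set of predecessors of $b\in T$ is distributed as a $u$-random subset of $T\setminus\{b\}$, with $u$ uniform in $[0,1]$.

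\begin{lem}
\label{couple}
Let $e\geq 1$, and let $K_1,\dots,K_r$ be finite sets such that $|K_i\cap K_j|\leq 1$ for $i\neq j$ and no element lies in more than $e+1$ of them. There exist variables $U_i$, uniform in $[0,1]$, and pairwise disjoint random subsets $P_i\subseteq K_i$ such that, conditionally on $U_i=u$, the set $P_i$ is a $u^e$-random subset of $K_i$.
\end{lem}

\begin{proof}
Choose $U_1,\dots,U_r$ independent and uniform. To each element $c$ attach the variables $U_i$ with $c\in K_i$. Add new independent uniform variables, used only for $c$, until $c$ has exactly $e+1$ variables. For $c\in K_i$, put $c$ in $P_i$ if $U_i$ is strictly larger than the other variables attached to $c$. The sets $P_i$ are disjoint.

Given $U_i=u$, an element of $K_i$ lies in $P_i$ with probability $u^e$. Two distinct elements of $K_i$ share no variable other than $U_i$, because $|K_i\cap K_j|\leq 1$. Hence these events are conditionally independent.
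\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Give each collision the uniformly random order. Fix an F-nef class $D$ and a label $b$. Collisions with two elements contribute zero to (\ref{local}). For a multiple collision $J\ni b$, let $\varphi_J(v)\geq 0$ be the expected value of $\rho_b$ on a $v$-random subset of $J\setminus\{b\}$. Substituting $v=u^e$, we have
\[
\EE\,\rho_b(J_{<b})=\int_0^1\varphi_J(v)\,dv=\int_0^1\varphi_J(u^e)\,e\,u^{e-1}\,du\leq e\int_0^1\varphi_J(u^e)\,du.
\]
The sets $J\setminus\{b\}$ satisfy the hypotheses of Lemma \ref{couple}. If $P_J$ are the resulting disjoint sets, the last integral equals $\EE\,\rho_b(P_J)$. From Lemma \ref{super}, we deduce
\[
\sum_{J\ni b}\EE\,\rho_b(J_{<b})\leq e\,\EE\sum_J\rho_b(P_J)\leq e\,a_b\leq d_b\,a_b.
\]
We conclude by Proposition \ref{criterion}.
\end{proof}

\section{Families of M\"obius transformations}
\label{secmobius}

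In this section we prove Theorem \ref{mobius}. Two collisions may now share many labels, so Lemma \ref{couple} does not apply to them directly. We first order each collision by derivatives, and use randomness only to break the ties. We call a label {\it moving} if its map is non-constant, and {\it constant} otherwise.

\subsection{Ordering by derivatives}
\label{derivatives}

Let $\mu\subset\CC^*$ be the group of roots of unity. The abelian group $\CC^*/\mu$ is torsion-free, so it admits a total order compatible with multiplication. We fix one.

Let $J$ be a collision centered at a point $(t,x)$ of $\PP^1\times\PP^1$. It contains at most one constant label. For moving labels $b,c\in J$, the transformation $x_b^{-1}x_c$ fixes $t$, with multiplier
\[
\lambda_J(b,c):=x_c'(t)/x_b'(t)\in\CC^*.
\]
We say that $b$ and $c$ are {\it tied in} $J$ if $\lambda_J(b,c)\in\mu$, and that $c$ is {\it below} $b$ in $J$ if $\lambda_J(b,c)<1$ in $\CC^*/\mu$. The moving labels of $J$ are thus divided into totally ordered {\it tie classes}.

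The graph of a constant map is transverse to the graph of every M\"obius transformation. Hence a collision with an infinitely near center contains only moving labels, and we regard it as a single tie class. Tie classes of different collisions are considered different, even if they agree as sets.

Two distinct moving labels $b,c$ lie in exactly two common collisions. There are three cases.
\begin{enumerate}
\item The transformation $x_b^{-1}x_c$ has two fixed points and infinite order. The multipliers at the two points are inverse to each other and are not in $\mu$. Hence $c$ is below $b$ in one collision, and $b$ is below $c$ in the other.
\item It has two fixed points and finite order. Then $b$ and $c$ are tied in both collisions.
\item It has one fixed point. Then the multiplier is $1$, the two graphs are tangent, and the second center is infinitely near to the first. Again $b$ and $c$ are tied in both collisions.
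\end{enumerate}
In particular, two moving labels lie either in no common tie class or in exactly two.

\subsection{The ties}
\label{ties}

Condition $(*)$ enters only through the following statement.

\begin{lem}
\label{nested}
Assume $(*)$. If two different tie classes share at least three labels, then one of them is contained in the other.
\end{lem}

\begin{proof}
Let $T$ and $T'$ be the two classes, and let $b$ be a common label. Suppose first that the center of $T$ is infinitely near to the center of $T'$. The graphs with labels in $T$ are then tangent to the graph of $x_b$ at the center of $T'$, hence $T\subseteq T'$.

If neither center is infinitely near to the other, then by \S \ref{derivatives} the centers are points of $\PP^1\times\PP^1$ over distinct points $t,t'$. For $c\in T\cap T'$, the transformations $x_b^{-1}x_c$ have finite order and fix both $t$ and $t'$, so they generate a finite cyclic group. By $(*)$, after possibly exchanging $T$ and $T'$, every $c\in T$ satisfies $x_c(t')=x_b(t')$. The multiplier of $x_b^{-1}x_c$ at $t'$ is the inverse of its multiplier at $t$, hence lies in $\mu$. It follows that $c\in T'$.
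\end{proof}

Suppose that a tie class $T$ with $|T|\geq 3$ is contained in another tie class $T'$. Since a pair of labels lies in at most two classes, $T'$ is unique. We call $T$ {\it secondary} and $T'$ its {\it parent}; if $T$ and $T'$ agree as sets, we declare only one of the two to be secondary. All remaining classes are {\it primary}.

A parent is always primary, since otherwise a pair of labels would lie in three classes. By Lemma \ref{nested}, two different primary classes share at most two labels.

\subsection{The inequality at each label}

We can now verify the hypothesis of Proposition \ref{criterion}.

\begin{proof}[Proof of Theorem \ref{mobius}]
Order each collision as follows. The constant label, if there is one, comes first. The tie classes follow in increasing order, and each tie class is ordered uniformly at random.

Fix an F-nef class $D$. If $b$ is constant, then $J_{<b}=\emptyset$ for all $J\ni b$, and (\ref{local}) holds. Let $b$ be moving. For a collision $J\ni b$, let $T_J$ be the tie class of $b$, and let $Q_J$ consist of the constant label of $J$, if any, and the labels below $b$ in $J$. The set $J_{<b}$ is distributed as the union of $Q_J$ and a $u$-random subset of $T_J\setminus\{b\}$, with $u$ uniform in $[0,1]$.

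By \S \ref{ties}, the sets $T\setminus\{b\}$, for the primary classes $T\ni b$, satisfy the hypotheses of Lemma \ref{couple} with $e=1$. We obtain variables $U_T$ and disjoint random sets $P_T\subseteq T\setminus\{b\}$. For a secondary class $T\ni b$ with parent $T'$, put
\[
P_T:=(T\setminus\{b\})\setminus P_{T'}.
\]
Conditionally on $U_{T'}=u$, this is a $(1-u)$-random subset of $T\setminus\{b\}$, and $1-U_{T'}$ is uniform. Hence, for every collision $J\ni b$, the set
\[
R_J:=Q_J\cup P_{T_J}
\]
has the same distribution as $J_{<b}$.

We claim that the sets $R_J$ are pairwise disjoint. Let $c\neq b$. If $c$ is constant, it shares only one collision with $b$. If $c$ is moving and not tied with $b$, it lies in exactly one $Q_J$ and in no $P_T$, by case (1) of \S \ref{derivatives}. Finally, suppose that $c$ is tied with $b$. Then $c$ lies in no $Q_J$, and in exactly two classes containing $b$. If both are primary, $c$ lies in at most one $P_T$ by Lemma \ref{couple}. Otherwise they are a secondary class and its parent, and $c$ lies in exactly one $P_T$ by definition. This proves the claim.

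From Lemma \ref{super}, we have
\[
\sum_{J\ni b}\EE\,\rho_b(J_{<b})=\EE\sum_{J\ni b}\rho_b(R_J)\leq a_b.
\]
Since $d_b=1$, Proposition \ref{criterion} shows that $f_*[\PP^1]$ is F-effective.

It remains to check $(*)$ when the non-constant maps lie in one of the listed groups $H$. If three of them lie in $x_b\Gamma$, then $\Gamma\cap H$ is generated by an element $\gamma$ of order at least $3$, with the same fixed points as $\Gamma$. This is impossible for the last group in the list. For the others, it suffices to label the fixed points $t,t'$ so that every element of $H$ fixing $t$ also fixes $t'$.

If $H=\PGL_2(\RR)$, the multipliers of $\gamma$ are not real, so $t$ is not real and $t'=\bar t$. If $H=\mathrm{PU}(2)$, the point $t'$ is the antipode of $t$. In both cases $H$ commutes with an involution of $\PP^1$ exchanging $t$ and $t'$, and the assertion follows. If $H$ is the stabilizer of a point, take this point as $t'$. If $H$ is the stabilizer of a pair of points, the elements exchanging the two points have order $2$, so the pair is $\{t,t'\}$.
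\end{proof}

\begin{rem}
We do not know whether Theorem \ref{mobius} holds over $\CC$ without condition $(*)$. Our proof needs it: when two tie classes share three labels and neither contains the other, the conditional independence in Lemma \ref{couple} is lost.
\end{rem}

\section{Curves fixed by a group of permutations}
\label{secfixed}

We now show that fixed curves are built from families of unitary transformations.

\begin{proof}[Proof of Theorem \ref{fixed}]
A one-dimensional component of the fixed locus in $\BM_{0,n}$ is the closure of a component of the fixed locus in some open stratum. It is thus enough to prove the second statement.

Consider first the stratum $\MM_{0,n}$. If $[\PP^1,p_1,\dots,p_n]$ is fixed by $G$, there is an embedding $G\subset\PGL_2(\CC)$ such that $g(p_i)=p_{g(i)}$. Up to conjugation, there are finitely many such embeddings, and each has image in $\mathrm{PU}(2)$. For a given embedding, the marked points with non-trivial stabilizer lie in a finite set. The other marked points form free orbits, each determined by one of its points. Hence the fixed locus is a finite union of images of open subsets of spaces $(\PP^1)^k$, with one coordinate for each free orbit.

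A one-dimensional component $Z$ is dominated by one of these open sets. The map to $Z$ is non-constant along some line on which all coordinates but one are fixed. Along this line, the marked points are the maps $t\mapsto g(t)$ for $g\in G$, together with some distinct constants. By Theorem \ref{mobius}, a positive multiple of $[\overline Z]$ is F-effective.

Now let $S=\prod_v\MM_{0,H_v}$ be any open stratum containing a fixed point. Here $v$ runs over the vertices of the dual tree, and $H_v$ is the set of special points on the corresponding component. The group $G$ acts on the tree. The fixed locus in $S$ is isomorphic to the product, over one vertex $v$ from each orbit, of the fixed loci of the stabilizers $G_v$ in $\MM_{0,H_v}$. Let $Z$ be a one-dimensional component. Its projection to each factor $\MM_{0,H_v}$ is a point or a one-dimensional component of the fixed locus of $G_v$. In the latter case, the closure of the projection is F-effective by the first part, applied to the image of $G_v$ in the permutation group of $H_v$.

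The Picard group of $\prod_v\BM_{0,H_v}$ is the direct sum of the Picard groups of the factors. Hence the class of the closure of $Z$ is the sum of its push-forwards to the factors, each embedded by fixing the other coordinates. The gluing map to $\BM_{0,n}$ sends the class of an F-curve in a factor to the class of an F-curve. We conclude that $[\overline Z]$ is F-effective.
\end{proof}

For fixed curves, the orders can be chosen without randomness, and the decomposition is explicit.

\begin{ex}
Let $G\subset\mathrm{PU}(2)$ be dihedral, tetrahedral, octahedral, or icosahedral. By the Riemann--Hurwitz formula, exactly $s:=|G|+2$ points of $\PP^1$ have non-trivial stabilizer. Mark these $s$ points and the moving orbit $\{g(t)\}_{g\in G}$, so that $n=2|G|+2$.

The graphs meet transversally. There is one collision for each of the $s$ points $t$ and each coset $gG_t$, and it consists of the coset and the constant $g(t)$. The same coset occurs over the antipode of $t$. Put the constant first in each collision, and give each coset opposite orders over the two antipodal points. For each $g\in G$, the sets of predecessors $P^g_1,\dots,P^g_s$ of $g$ in its $s$ collisions are then non-empty and partition $V\setminus\{g\}$. The identity (\ref{shares}) holds for every divisor class $D$, and gives
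\[
D\cdot f_*[\PP^1]=\sum_{g\in G}\Big(\rho_g(V\setminus\{g\})-\sum_{i=1}^s\rho_g(P^g_i)\Big).
\]
From (\ref{Frho}), we deduce
\[
f_*[\PP^1]=\sum_{g\in G}\ \sum_{i=2}^{s-1}F\big(\{g\},\,P^g_1\cup\dots\cup P^g_{i-1},\,P^g_i\big).
\]
This is a sum of exactly $|G|^2$ F-curves. For the icosahedral group, it is a sum of $3600$ F-curves in $\BM_{0,122}$. Forgetting some of the three orbits of constants gives the decompositions of the other curves with one free orbit of $G$.
\end{ex}

\end{document}
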